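# Sequential Auctions with Affiliated Values and Announced Prices

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Milgrom–Weber model of sequential auctions when each round charges the highest losing bid and this price is announced. The announcement exposes the signal of a bidder who is still competing. We show that a symmetric increasing equilibrium exists in every affiliated environment if and only if each round after the first sells a single object. In particular, the sequential second-price auction has such an equilibrium for any number of rounds. In the equilibrium we construct, bidders use every past price except the latest one, and prices form a submartingale. With independent signals, however, there are also increasing equilibria in which the expected price falls from the first round to the second. The existence proof, like a method of Baik and Hwang, compares payments under beliefs with monotone likelihood ratios.

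## 1. Introduction

The theory of sequential auctions rests on the affiliated values model of Milgrom and Weber (1982, 2000). For identical objects sold one at a time by first-price auctions with announced prices, they find a symmetric increasing equilibrium and prove that prices drift upward. They conjecture the same drift for other formats. Later work treats risk aversion (McAfee and Vincent, 1993), two rounds of uniform-price auctions (Mezzetti, Pekeč and Tsetlin, 2008), and aversion to price risk (Mezzetti, 2011).

To our knowledge, no equilibrium of the general model is known for one basic format: the sequential second-price auction with announced prices. This is the sealed-bid counterpart of a saleroom in which everyone hears the hammer price. The obstacle is familiar. A first-price sale reveals the signal of a bidder who leaves, whereas a second-price sale reveals the signal of the runner-up, who stays. If the others respond to what they learn, she will want to mislead them. With independent private values, bidders can ignore prices altogether (Weber, 1983). With affiliated signals, existing analyses suppose that the seller announces the winning bids or nothing.

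This paper settles the existence question, allowing several objects per round. Theorem 1 constructs a symmetric increasing equilibrium for every affiliated environment and any number of rounds, provided that each round after the first sells one object. Theorem 2 shows that existence fails, in some environment, for every other way of dividing the objects among the rounds.

The equilibrium uses prices with a lag of one round. When a single object is on sale, everyone but the last price setter expects to lose, so it costs them nothing to disregard the latest price. The price setter then wins at a price that her previous bid did not affect. Older prices are used, but a deviator can only push them above the level set by her rivals, which hurts her. When two or more objects are on sale, the other bidders can win, and they can no longer disregard the latest price.

To rule out deviations that span many rounds, we use a standard consequence of affiliation, in a comparison similar to one in Baik and Hwang (2022). They rank auctions for an ambiguity averse seller in two steps. First, they reduce the relevant beliefs to those whose density relative to a reference belief is monotone. Second, they compare payment schedules that have equal means under the reference belief and cross once. Our comparison resembles the second step but concerns a bidder. Any deviation splits into comparisons between buying in one round and buying in the next. The two prices have equal means under the belief of a bidder tied at the margin, and the deviator weighs them by a monotone density relative to that belief.

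We then turn to prices and revenues. In the lagged equilibrium, prices form a submartingale, as Milgrom and Weber expected. Upward drift is nevertheless not a property of all increasing equilibria (Theorem 3). The lagged equilibrium earns at least as much as the discriminatory auction, but it can earn less than the sequential first-price auction.

Section 2 sets out the model, and Section 3 proves the existence and nonexistence theorems. Section 4 studies price sequences, and Section 5 studies revenues. Section 6 reviews related work and concludes.

## 2. Model

### 2.1 Bidders and auction rules

There are $k$ identical objects and $n>k$ risk neutral bidders, each of whom wants one object. Bidder $i$ observes a signal $X_i\in[0,1]$. The signals have a symmetric, continuous and positive density $f$ that is *affiliated*:
$$f(a\vee b)f(a\wedge b)\ge f(a)f(b)\qquad\text{for all }a,b\in[0,1]^n.$$
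Bidder $i$'s value is $V_i=u(X_i,X_{-i})$. The function $u$ is continuous, nonnegative, symmetric in $X_{-i}$, increasing in every argument, and strictly increasing in $X_i$. Throughout, "increasing" and "decreasing" are meant weakly. We call $(f,u)$ an *environment*.

The seller runs $m\ge2$ rounds and sells $k_r\ge1$ objects in round $r$. Let $K_r=k_1+\dots+k_r$, so that $K_m=k$. In round $r$, the remaining bidders submit nonnegative sealed bids. The $k_r$ highest bidders win, pay the highest losing bid $P_r$, and leave. Ties are broken by lottery. The price $P_r$ is announced, and nothing else is. There is no discounting.

Let $W_1\ge\dots\ge W_n$ be the ordered signals. When we take bidder 1's point of view, we write $X=X_1$ and $V=V_1$, and $Y_1\ge\dots\ge Y_{n-1}$ are her rivals' signals.

Suppose all bidders follow the same strictly increasing rule. Then $P_r$ reveals $w_r=W_{K_r+1}$, so we can write bids as $\beta_r(x;w_1,\dots,w_{r-1})$. Set $w_0=1$.

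**Definition 1.** A pure strategy $\beta$ is a *symmetric increasing equilibrium* if the following hold.

(i) For all $r$ and $1>w_1>\dots>w_{r-1}>0$, the bid $\beta_r(\cdot\,;w_1,\dots,w_{r-1})$ is strictly increasing on $[0,w_{r-1}]$.

(ii) When the rivals follow $\beta$, no bidder with any signal gains from any other strategy for the whole game.

### 2.2 Affiliation

A *box* is a set $B=\prod_i[a_i,b_i]\subset[0,1]^n$, whose factors may be single points. Let $E_B$ denote expectation under the density proportional to $f$ on the nondegenerate coordinates of $B$. Rescaling $B$ to the unit cube shows that $E_B\varphi$ is continuous in $(a,b)$ when $\varphi$ is continuous. Write $B\le B'$ if $a\le a'$ and $b\le b'$.

We use two standard consequences of affiliation (Milgrom and Weber, 1982, Theorems 5 and 23; Karlin and Rinott, 1980).

**(A1)** If $\varphi$ is continuous and increasing and $B\le B'$, then $E_B\varphi\le E_{B'}\varphi$.

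**(A2)** If $\varphi$ and $\psi$ are bounded, measurable and increasing, then $E_B[\varphi\psi]\ge E_B\varphi\cdot E_B\psi$.

The next lemma follows from (A2) and parallels Baik and Hwang's comparison. An event is called increasing or decreasing if its indicator is.

**Lemma 1.** *Let $B(x)=\{x\}\times B^0$, where $B^0$ is a box of rivals' signals. Let $\delta$ be a bounded, measurable, increasing function of the rivals' signals with $E_{B(t)}\delta=0$. Let $A$ be an event in the rivals' signals.*

*(i) If $x\ge t$ and $A$ is increasing, then $E_{B(x)}[\delta\mathbf 1_A]\ge0$.*

*(ii) If $x\le t$ and $A$ is decreasing, then $E_{B(x)}[\delta\mathbf 1_A]\le0$.*

*Proof.* The expectation is a positive multiple of $E_{B(t)}[\delta q]$, where $q=\mathbf 1_A\,f(x,\cdot)/f(t,\cdot)$. By affiliation, $q$ is increasing in case (i) and decreasing in case (ii). Apply (A2). ∎

Here $\delta$ is the difference between two payment schedules, $E_{B(t)}$ is the reference belief, and $q$ is a monotone likelihood ratio. When $\delta$ depends on one rival's signal, it crosses zero once, and the lemma reduces to the inequality behind Baik and Hwang's Theorem 2.

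## 3. Main results

The following condition turns out to be decisive. It holds in the sequential second-price auction.

**Assumption 1.** $k_r=1$ for all $r\ge2$.

We construct the equilibrium under this assumption. Let $Z_r=Y_{K_r}$ be the signal of the rival whom bidder 1 must beat in round $r$. Put
$$T_1=Z_1,\qquad T_r=(Z_2,\dots,Z_r)\quad(r\ge2).$$
Thus $T_1$ ranges over $\Delta_1=[0,1]$, and $T_r$ over $\Delta_r=\{(s_2,\dots,s_r):1\ge s_2\ge\dots\ge s_r\ge0\}$.

For $s\in\Delta_r$, let $t$ denote its last coordinate. By symmetry, conditioning on $X=x$ and $T_r=s$ amounts, up to relabeling the rivals, to conditioning on the box
$$
\begin{aligned}
B_1(x,s)&=\{x\}\times[t,1]^{k_1-1}\times\{t\}\times[0,t]^{n-1-k_1},\\
B_r(x,s)&=\{x\}\times[s_2,1]^{k_1}\times\{s_2\}\times\dots\times\{s_r\}\times[0,t]^{n-1-K_r}\qquad(r\ge2).
\end{aligned}
$$

Set $\Gamma_{m+1}=V$. For $r=m,\dots,1$, define
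$$\gamma_r(s)=E_{B_r(t,s)}\,\Gamma_{r+1},\qquad \Gamma_r=\gamma_r(T_r).\tag{1}$$
So $\gamma_m$ is a bidder's expected value when she is tied at the margin in the last round. For $r<m$, $\gamma_r$ is the next price that she expects when tied at the margin in round $r$.

**Lemma 2.** *Suppose Assumption 1 holds.*

*(i) Each $\gamma_r$ is continuous, increasing in every coordinate, and strictly increasing in the last.*

*(ii) Let $r<m$ and $z\le t$, and let $s^z$ be $s$ with its last coordinate replaced by $z$. Then*
$$E[\Gamma_{r+1}\mid X=z,\ T_r=s,\ Z_{r+1}\le z]\ge\gamma_r(s^z).$$

*Proof.* See Appendix A. ∎

**Definition 2.** Under the *lagged strategy*, a bidder with signal $x$ bids
$$\gamma_1(x)\text{ in round 1},\qquad \gamma_2(x)\text{ in round 2},\qquad \gamma_r(w_1,\dots,w_{r-2},x)\text{ in round }r\ge3.$$
Here $w_j$ is the signal whose prescribed bid in round $j$ equals $P_j$. Whenever this rule is undefined, she bids zero.

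With three objects sold one at a time, for example, the last bid is $E[V\mid X=x,\,Y_3=x,\,Y_2=w_1]$. It uses the first price but not the second.

**Theorem 1.** *Under Assumption 1, the lagged strategy is a symmetric increasing equilibrium in every environment.*

*Proof.* See Section 3.1. ∎

**Theorem 2.** *If Assumption 1 fails, then for every $n>k$ there is an environment with independent signals that has no symmetric increasing equilibrium.*

*Proof.* See Section 3.2. ∎

Together, the theorems show that Assumption 1 is necessary and sufficient for existence in all environments.

Theorem 1 relies on no punishments. Its proof shows that every price path a deviator can generate, while she remains in the auction, lies in the support of the equilibrium price paths.

### 3.1 Proof of Theorem 1

Condition (i) of Definition 1 follows from Lemma 2. To check condition (ii), suppose that the rivals follow the lagged strategy. Fix bidder 1's signal $x$, an arbitrary pure strategy for her, and the outcomes of the tie-breaking lotteries. Mixed strategies are covered by averaging. Expectations below are conditional on $X=x$.

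Let $R$ be the round in which she wins, with $R=m+1$ if she never wins. Let $C$ be the price she pays, with $C=V$ if she never wins. Her payoff is $V-C$, so she wants to minimize $E[C]$.

**Step 1.** *If she loses round $r<m$, then $Z_{r+1}\le w_r\le Z_r$. Moreover, conditional on $T_r$, the event $\{R>r\}$ is increasing in the rivals' signals.*

We argue by induction on $r$. Suppose she has lost all earlier rounds. Then the rivals have left in the order of their signals. All remaining signals are at most $w_{r-1}\le\dots\le w_0$, so the remaining rivals follow the prescribed strictly increasing rule. She must therefore beat the rival with signal $Z_r$.

If she loses, the price is the larger of her own bid and the bid of the rival with signal $Y_{K_r+1}$. By Assumption 1, that signal is $Z_{r+1}$. The price thus lies between the prescribed bids of $Z_{r+1}$ and $Z_r$. By Lemma 2(i), it is the prescribed bid of exactly one signal $w_r\in[Z_{r+1},Z_r]$.

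The same description shows that, while she keeps losing, $P_1,\dots,P_r$ depend only on $T_{r+1}$. Hence, for $r\ge2$, both her bid in round $r$ and the bid she must beat depend only on $T_r$.

Let $b$ be her first bid. Up to a null set, $\{R>r\}$ is then the intersection of the increasing event $\{\gamma_1(Z_1)>b\}$ with an event determined by $T_r$.

**Step 2.** *We have $C\ge\Gamma_R$, with equality if she follows the lagged strategy.*

If $R\le2$ or $R=m+1$, then $C=\Gamma_R$. Otherwise, Step 1 and Lemma 2(i) give
$$C=\gamma_R(w_1,\dots,w_{R-2},Z_R)\ge\gamma_R(Z_2,\dots,Z_{R-1},Z_R)=\Gamma_R.$$

Under the lagged strategy, $R>r$ if and only if $Z_r>x$, almost surely. In that case $w_r=\max\{x,Z_{r+1}\}$. For $j\le R-2$ we have $Z_{j+1}>x$, so $w_j=Z_{j+1}$ and equality holds.

**Step 3.** *The deviation is not profitable.*

Let $\delta_r=\Gamma_{r+1}-\Gamma_r$. Then
$$\Gamma_R=\Gamma_1+\sum_{r=1}^m\mathbf 1[R>r]\,\delta_r.\tag{2}$$
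Let $C^*$ be her cost under the lagged strategy. By Step 2 and (2),
$$E[C]-E[C^*]\ \ge\ \sum_{r=1}^m E\big[(\mathbf 1[R>r]-\mathbf 1[Z_r>x])\,\delta_r\big].\tag{3}$$

Fix $r<m$ and condition on $T_r=s$, with last coordinate $t$. The function $\delta_r=\Gamma_{r+1}-\gamma_r(s)$ is increasing in the rivals' signals. By (1), it has mean zero on $B_r(t,s)$. There are two cases.

- If $t<x$, the conditional expectation of the $r$th term is $E_{B_r(x,s)}[\delta_r\mathbf 1[R>r]]$. It is nonnegative by Step 1 and Lemma 1(i).
- If $t>x$, it is $-E_{B_r(x,s)}[\delta_r\mathbf 1[R\le r]]$. It is nonnegative by Step 1 and Lemma 1(ii).

For $r=m$, apply Lemma 1 to $\delta=u(t,\cdot)-\gamma_m(s)$. We have $\delta_m\ge\delta$ when $t<x$ and $\delta_m\le\delta$ when $t>x$, so both conclusions carry over.

Every term in (3) is therefore nonnegative. ∎

### 3.2 Proof of Theorem 2

Fix a round $r\ge2$ and write $K=K_{r-1}$. Consider independent uniform signals and values
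$$V_i=W_{K+1}+\varepsilon X_i,\qquad \varepsilon=2^{-n-2}.\tag{4}$$
In an increasing equilibrium, the price of round $r-1$ reveals the common component $w_{r-1}=W_{K+1}$. The following proposition holds whatever the sizes of the rounds.

**Proposition 1.** *In every symmetric increasing equilibrium of environment (4), $P_r<w_{r-1}$ with positive probability.*

*Proof.* Suppose instead that $P_r\ge w_{r-1}$ almost surely.

Let $U(x)$ be the equilibrium payoff of signal $x$. Signal $0$ almost surely never wins, so $U(0)=0$. Bidding zero never yields a negative payoff.

Let $M(x)$ be the $(K+1)$th highest among $x$ and the rivals' signals. Then
$$M(x)-M(0)=\int_0^x\mathbf 1[Y_{K+1}<s<Y_K]\,ds.$$

**Step 1.** *$U(x)\ge E[M(x)-M(0)]$.*

Let signal $s'$ imitate a signal $s<s'$. By independence, she faces the same distribution of outcomes as $s$, and her value is higher. On the event $\{Y_{K+1}<s<s'<Y_K\}$, she wins and her value is higher by at least $s'-s$. Hence
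$$U(s')-U(s)\ge(s'-s)\Pr(Y_{K+1}<s<s'<Y_K).$$
Summing over finer and finer partitions of $[0,x]$ gives the claim.

**Step 2.** *Let $L(x)$ be the part of $U(x)$ earned in rounds $r,\dots,m$. Then $L(x)\le\varepsilon$ for almost every $x$.*

The bidder reaches round $r$ when $Y_K>x$. We split this event in two.

On $\{Y_{K+1}<x<Y_K\}$, we have $w_{r-1}=x$ and she wins round $r$. Her value is $x+\varepsilon x$. For almost every $x$, she almost surely pays at least $x$. This event therefore contributes at most $\varepsilon$ times its probability.

On $\{Y_{K+1}>x\}$, the first $r-1$ prices are the same as if her signal were $0$, and $M(x)=M(0)$. Signal $0$ can follow her own strategy for $r-1$ rounds, then imitate $x$ if $w_{r-1}>x$, and bid zero otherwise. On this event, she obtains the payoff of $x$ less at most $\varepsilon$. Since $U(0)=0$, this event also contributes at most $\varepsilon$ times its probability.

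**Step 3.** *Signal $0$ has a profitable deviation.*

Let her imitate $x$ for $r-1$ rounds and bid zero afterward. Her payoff is at least
$$U(x)-L(x)-E\big[(M(x)-M(0))\mathbf 1[Y_K<x]\big]-\varepsilon.$$
By Steps 1 and 2, for almost every $x$ this is at least $c(x)-2\varepsilon$, where
$$c(x)=E\big[(x-Y_{K+1})\mathbf 1[Y_{K+1}<x<Y_K]\big]=\frac1n\binom nK(1-x)^Kx^{n-K}.$$
Now $c(1/2)\ge2^{-n}>2\varepsilon$. The payoff is thus positive for almost every $x$ near $1/2$, contradicting $U(0)=0$. ∎

*Proof of Theorem 2.* Choose $r\ge2$ with $k_r\ge2$, and suppose that environment (4) has a symmetric increasing equilibrium.

Let signal $0$ follow her own strategy for $r-1$ rounds, bid $w_{r-1}$ in round $r$, and bid zero afterward. Her value is exactly $w_{r-1}$, so her payoff is never negative.

Call a history $w=(w_1,\dots,w_{r-1})$ *cheap* if $\beta_r(t;w)<w_{r-1}$ for some $t\in(0,w_{r-1})$. At such a history, with positive probability all remaining rivals except the last price setter have signals below $t$. Since $k_r\ge2$, she then wins at a price below $w_{r-1}$.

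Because $U(0)=0$, she must face cheap histories with probability zero. The history she faces has a positive density on $\{1>w_1>\dots>w_{r-1}>0\}$, so cheap histories form a Lebesgue null set. Hence $P_r\ge w_{r-1}$ almost surely in equilibrium, contradicting Proposition 1. ∎

**Remark 1.** Theorem 1 exploits the indifference of bidders who expect to lose. Proposition 1 shows that this cannot be avoided in general. In environment (4), every increasing equilibrium sometimes has losers bid below a publicly revealed lower bound on their values. A refinement that forbids such bids destroys existence even under Assumption 1.

## 4. Price sequences

Milgrom and Weber (2000) expected prices to drift upward, whereas observed prices often decline (Ashenfelter, 1989). With announced prices, both patterns occur in increasing equilibria.

**Theorem 3.** *Suppose Assumption 1 holds.*

*(i) In the lagged equilibrium, $E[P_{r+1}\mid P_1,\dots,P_r]\ge P_r$ for all $r<m$.*

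*(ii) If signals are independent, there is also a symmetric increasing equilibrium with $E[P_2]<E[P_1]$.*

*Proof.* See Appendix B. ∎

Part (i) reflects the conditioning in (1). The price setter bids as if she were tied with the marginal winner, whose signal is in fact higher.

In part (ii), the bidders who expect to lose round 2 shade their bids. Setting the first price then earns a discount in the second round, and competition for that discount raises the first price. With private values and two rounds, the shaded bids are weakly dominated. With three or more rounds, the construction leaves the last round unchanged.

## 5. Relation to the Linkage Principle

The Linkage Principle favors formats in which a winner's payment rises with her rivals' signals. Some of its usual implications survive here.

**Proposition 2.** *Suppose Assumption 1 holds, and consider the lagged equilibrium.*

*(i) Expected revenue is at least that of the single-round discriminatory auction of $k$ objects.*

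*(ii) If $V_i=X_i$, expected revenue is at most that of the single-round uniform-price auction.*

*Proof.* See Appendix C. ∎

The usual advantage of second-price over first-price rules does not survive. A first-price sale publishes the winner's signal, which enters the next price at once. The lagged equilibrium never uses the highest signal.

**Example 1.** Let $n=3$ and $k_1=k_2=1$. Let $f$ be proportional to $1+\eta-W_1$, and let $V_i=W_1+\varepsilon X_i$. This density is affiliated because it is a decreasing function of the maximum.

We compute the limits of the revenues as $\eta,\varepsilon\downarrow0$. In the limit, $E[W_1]=3/5$, $E[W_2]=2/5$ and $E[W_3]=1/5$.

In Milgrom and Weber's (2000) equilibrium of the sequential first-price auction, the first price reveals $W_1$, so the second price is $W_1$. The first-round bid solves $\beta'(x)=(x-\beta(x))\,2/x$, which gives $\beta(x)=2x/3$. Revenue is $\tfrac53E[W_1]=1$.

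In the lagged equilibrium, $\gamma_2(t)=(1+2t)/3$ and $\gamma_1(t)=(1+t)/3$. Revenue is $E[\gamma_1(W_2)+\gamma_2(W_3)]=14/15$.

The first-price format therefore earns strictly more for small $\eta,\varepsilon>0$. □

## 6. Discussion

### 6.1 Related literature

*Sequential auctions with affiliated signals.* The closest paper is Mezzetti, Pekeč and Tsetlin (2008). They solve two rounds of uniform-price auctions when the seller announces either nothing or the winning bids. Recursion (1) uses the same conditioning on a tie as their bids and those of Milgrom and Weber (2000), and for $m=2$ it gives their bids without announcements. Our contribution is to identify which announced prices the recursion should use, to verify the equilibrium against deviations that manipulate prices over any number of rounds, and to find the exact limit of existence.

*Disclosure of losing bids.* Cai, Wurman and Chao (2007) obtain nonexistence of a symmetric pure equilibrium when all bids are revealed. Theorem 2 needs only the price to be revealed. That the indifference of losing bidders supports many equilibria of second-price auctions goes back at least to Milgrom (1981).

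*Declining prices.* McAfee and Vincent (1993) and Mezzetti (2011) explain declining prices by attitudes toward risk. Lebrun (2024) obtains them from inefficient equilibria with independent private values, under a condition on the distribution. Theorem 3(ii) concerns only the first two rounds, but it holds for risk neutral bidders and every distribution, and the objects go to the bidders with the highest signals.

### 6.2 Conclusion

When each round charges and announces the highest losing bid, a symmetric increasing equilibrium is guaranteed exactly when every round after the first sells one object.

The equilibrium need not be unique, and our revenue results concern only the lagged one. When Assumption 1 fails, Theorem 2 does not exclude increasing equilibria in other environments, or mixed and non-monotone equilibria in environment (4). We leave their characterization open.

## Appendix A. Proof of Lemma 2

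**(i)** We use backward induction on $r$. Order statistics are continuous increasing functions of the signals. By the induction hypothesis, or by the assumptions on $u$ if $r=m$, the function $\Gamma_{r+1}$ is continuous and increasing on $[0,1]^n$. Hence $\gamma_r$ is continuous.

Let $s\le s'$ have last coordinates $t\le t'$. Then $B_r(t,s)\le B_r(t',s')$, so (A1) gives $\gamma_r(s)\le\gamma_r(s')$.

Now suppose $t<t'$. If $r<m$, let $\varphi$ be $\Gamma_{r+1}$ with $Z_{r+1}$ replaced by $\min\{Z_{r+1},t\}$. If $r=m$, let $\varphi$ be $V$ with $X$ replaced by $\min\{X,t\}$.

In both cases $\varphi$ is continuous and increasing, and it equals $\Gamma_{r+1}$ on $B_r(t,s)$. Also $\varphi\le\Gamma_{r+1}$ everywhere, and the inequality is strict with positive probability on $B_r(t',s')$. By (A1),
$$\gamma_r(s)=E_{B_r(t,s)}\varphi\le E_{B_r(t',s')}\varphi<\gamma_r(s').$$

**(ii)** The conditioning event is the box $B_r(z,s)$ with its last $n-1-K_r$ factors replaced by $[0,z]$. This box is at least $B_r(z,s^z)$. Apply (A1) and (1). ∎

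## Appendix B. Proof of Theorem 3

**(i)** The first $r$ prices determine $w_1,\dots,w_r$, and conversely. Label the bidder with signal $w_r$ as bidder 1. Then $Z_{r+1}\le w_r\le Z_r$, and she wins round $r+1$. By Step 2 of Section 3.1, $P_{r+1}=\Gamma_{r+1}$.

For $r\ge2$, we have $T_r=(w_1,\dots,w_{r-1})$. For $r=1$, condition in addition on $T_1$. Apply Lemma 2(ii) with $s=T_r$ and $z=w_r$. The lower bound $\gamma_r(s^z)$ is the round-$r$ bid of signal $w_r$, which is $P_r$.

**(ii)** By a change of variables, we may assume that the signals are uniform.

**Step 1.** *Construction.*

Let $j=n-1-k_1\ge1$. Then
$$\gamma_1(t)=jt^{-j}\int_0^t\gamma_2(y)\,y^{j-1}dy.$$
On $(0,1)$, this function has the continuous derivative $j(\gamma_2(t)-\gamma_1(t))/t>0$.

Let $g$ be the density of $Z_1$. Let $\psi\ge0$ be a smooth nonzero function supported in $[1/3,2/3]$. For $y\le w$, put
$$\rho(y,w)=(\gamma_2(y)-\gamma_2(0))(\gamma_2(w)-\gamma_2(y)),\qquad a(w)=E\big[\rho(Z_2,w)\mathbf 1[Z_2<w<Z_1]\big].$$
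The function $a$ is continuous and positive on $(0,1)$.

Let $d(y,w)=\eta\,\psi(w)\rho(y,w)/a(w)$, taken to be zero where $\psi$ vanishes. Define
$$\beta_1(x)=\gamma_1(x)+\eta\,\psi'(x)/g(x),\qquad \beta_2(x;w_1)=\gamma_2(x)-d(x,w_1).$$
Later bids are the same functions of the inferred signals as in Definition 2.

For small $\eta>0$, the bid $\beta_1$ is continuous and strictly increasing, and so is $\beta_2(\cdot\,;w_1)$ on $[0,w_1]$. The latter holds because its derivative with respect to $\gamma_2(x)$ is uniformly close to one. Both bids are unchanged at $x=0$, so they are nonnegative. Finally, $d\ge0$ and $d(w,w)=0$.

**Step 2.** *These bids form an equilibrium.*

Any first bid of bidder 1 is equivalent to $\beta_1(z)$ for some $z\in[0,1]$. Step 1 of Section 3.1 still applies, with $w_1=\max\{z,Z_2\}$. Step 2 of that section becomes
$$C\ge\Gamma_R+\eta\frac{\psi'(Z_1)}{g(Z_1)}\mathbf 1[Z_1<z]-d(Z_2,z)\mathbf 1[Z_2<z<Z_1],$$
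with equality if she follows $\beta$.

By independence, each of the two correction terms has expectation $\eta\psi(z)$, whatever her signal. They cancel, so (3) and the rest of Step 3 apply unchanged.

**Step 3.** *The expected price falls.*

Given $w_1=t$, the signal $w_2$ is the maximum of $j$ uniform draws from $[0,t]$. Hence $E[\gamma_2(w_2)]=E[\gamma_1(w_1)]$.

The density of $w_1$ is $(n/k_1)(1-t)g(t)$. Therefore
$$E[P_1]-E[P_2]=\eta\frac n{k_1}\int_0^1\psi'(t)(1-t)\,dt+E[d(w_2,w_1)].$$
The integral equals $\int_0^1\psi>0$, and $d\ge0$. ∎

## Appendix C. Proof of Proposition 2

**(i)** Let $G(\cdot\mid x)$ be the distribution function of $Y_k$ given $X=x$. Let $h(x)=G'(x\mid x)/G(x\mid x)$ and $v(x)=E[V\mid X=Y_k=x]$. The equilibrium bid $\beta^D$ of the discriminatory auction is the bounded solution of $(\beta^D)'=(v-\beta^D)h$ on $(0,1)$ (Weber, 1983; Milgrom and Weber, 2000).

In the lagged equilibrium, a bidder who acts as signal $z$ wins when $Y_k<z$. She pays $p(z)=\Gamma_r$, where $r$ is the first round with $Z_r<z$. Let
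$$\Pi(z,x)=E[p(z)\mid X=x,\ Y_k<z].$$
Both auctions have the same winners, so it suffices to show that $\Pi(x,x)\ge\beta^D(x)$.

**Step 1.** *$\Pi(z,x)\le\Pi(z,z)$ for $x\le z$.*

For $0\le j<k$, let $Q_j=\{z\}\times[z,1]^j\times[0,z]^{n-1-j}$. This is the box on which exactly $j$ rivals exceed $z$. These boxes increase with $j$, and $p(z)$ is an increasing function on each of them.

We claim that $p_j=E_{Q_j}p(z)$ increases with $j$. For $j<k_1-1$, the inequality $p_j\le p_{j+1}$ follows from (A1). For $j=K_r-1$ with $r<m$, we have
$$p_j\le E_{Q_j}\gamma_r(T_r^z)\le E_{Q_{j+1}}\gamma_r(T_r^z)\le p_{j+1}.$$
The three inequalities follow from Lemma 2(i), (A1) and Lemma 2(ii), respectively.

The ratio $q=f(x,\cdot)/f(z,\cdot)$ is decreasing. By (A1), $q_j=E_{Q_j}q$ decreases with $j$. By (A2), $E_{Q_j}[p(z)q]\le p_jq_j$.

Let $\lambda_j$ be the probability that exactly $j$ rivals exceed $z$, given $X=z$ and $Y_k<z$. Chebyshev's sum inequality gives
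$$\Pi(z,x)\le\frac{\sum_j\lambda_jp_jq_j}{\sum_j\lambda_jq_j}\le\sum_j\lambda_jp_j=\Pi(z,z).$$

**Step 2.** *At $z=x$, we have $\partial_z\Pi(z,x)=h(x)(v(x)-\Pi(x,x))$.*

By (2),
$$G(z\mid x)\,\Pi(z,x)=E\Big[\Gamma_1+\sum_r\mathbf 1[Z_r>z]\,\delta_r-V\mathbf 1[Y_k>z]\ \Big|\ X=x\Big].$$
By (1), $E[\delta_r\mid X=Z_r=x]=0$ for every $r$. The derivative of the right side at $z=x$ is therefore $v(x)G'(x\mid x)$, which proves the claim.

**Step 3.** *$\Pi(x,x)\ge\beta^D(x)$.*

The function $e(x)=\Pi(x,x)-\beta^D(x)$ is bounded and continuous on $(0,1)$. By Steps 1 and 2, its lower right Dini derivative is at least $-h(x)e(x)$. Hence $e(x)\exp\int_{1/2}^xh$ is increasing.

Since $f$ is positive and continuous, $h(x)$ is of order $1/x$ near zero. The product therefore tends to zero as $x\downarrow0$, and so $e\ge0$.

**(ii)** With $V_i=X_i$, last-round bids equal signals. Thus $P_m=W_{k+1}$, which is the price in the uniform-price auction. By Theorem 3(i), $E[P_r]\le E[P_m]$ for every $r$. ∎

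## References

Ashenfelter, O. (1989). How auctions work for wine and art. *Journal of Economic Perspectives* 3(3), 23–36.

Baik, S., and S.-H. Hwang (2022). Revenue comparisons of auctions with ambiguity averse sellers. arXiv:2211.12669.

Cai, G., P. R. Wurman and X. Chao (2007). The non-existence of equilibrium in sequential auctions when bids are revealed. *Journal of Electronic Commerce Research* 8(2), 141–157.

Karlin, S., and Y. Rinott (1980). Classes of orderings of measures and related correlation inequalities. I. *Journal of Multivariate Analysis* 10, 467–498.

Lebrun, B. (2024). Price expectations in IPV sequential second-price auctions. Working paper, York University.

McAfee, R. P., and D. Vincent (1993). The declining price anomaly. *Journal of Economic Theory* 60, 191–212.

Mezzetti, C. (2011). Sequential auctions with informational externalities and aversion to price risk: Decreasing and increasing price sequences. *Economic Journal* 121, 990–1016.

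Mezzetti, C., A. Pekeč and I. Tsetlin (2008). Sequential vs. single-round uniform-price auctions. *Games and Economic Behavior* 62, 591–609.

Milgrom, P. R. (1981). Rational expectations, information acquisition, and competitive bidding. *Econometrica* 49, 921–943.

Milgrom, P. R., and R. J. Weber (1982). A theory of auctions and competitive bidding. *Econometrica* 50, 1089–1122.

Milgrom, P. R., and R. J. Weber (2000). A theory of auctions and competitive bidding, II. In P. Klemperer (ed.), *The Economic Theory of Auctions*. Edward Elgar.

Weber, R. J. (1983). Multiple-object auctions. In R. Engelbrecht-Wiggans, M. Shubik and R. Stark (eds.), *Auctions, Bidding, and Contracting*. New York University Press.
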